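\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Constrained Schr\"odinger bridges]{Constrained Schr\"odinger bridges via a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciaio and \c{C}etin showed that the bridges arising in Kyle's model with trading costs and default risk solve an unconstrained Schr\"odinger problem. Their proof rests on a formula for progressive enlargement of filtrations. We give a short proof that uses one application of the Markov property, Girsanov's theorem, and uniqueness for equations with locally Lipschitz coefficients. The same computation describes the limit of the bridges as the costs vanish.
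\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the main theorem of Acciaio and \c{C}etin \cite{AC}, the equivalence of constrained and unconstrained Schr\"odinger bridges for killed time-inhomogeneous diffusions. We first describe where the theorem comes from, and then explain the argument.

\medskip
\paragraph*{\bf Bridges in Kyle's model}
In the model of Kyle \cite{Kyle} and Back \cite{Back}, an insider knows the terminal value $Z_1$ of a signal $Z$ and trades by adding a drift to the demand process $Y$. In equilibrium she steers $Y$ to $Z_1$. Under quadratic trading costs this is too expensive, and \c{C}etin \cite{Cetin} showed that, given $Z_1$, the equilibrium demand is an $h$-transform of Brownian motion under which $(Z_1,Y_1)$ has a density. Default is modelled by killing the processes at a barrier.

\medskip
\paragraph*{\bf The equivalence theorem}
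Let $R$ be the law of two independent copies of the signal. Schr\"odinger's problem asks for the law $P^*$ closest to $R$ in relative entropy among those with a prescribed terminal distribution. Its solution adds a drift to both coordinates, whereas the insider can act only on $Y$. Theorem~5.3 of \cite{AC} states that the insider's pair $(Z,Y)$, seen in its own filtration, nevertheless satisfies the equation of $P^*$.

The proof in \cite{AC} builds $(Z,Y)$ by two successive $h$-transforms, using the theory of Markov bridges in \cite{CD}. It then computes the conditional law of $Z_1$ given $Y$, shows that the pair is Markov, and checks the regularity of certain two-time conditional densities. Finally it applies, to each coordinate, a progressive enlargement formula established for this purpose \cite[Theorem~7.4]{AC}.

\medskip
\paragraph*{\bf Main contributions}
We argue in the opposite direction and start from the explicit measure $P^*=f(X_1)R$. By the Markov property, the joint law of the terminal signal and the path up to time $t$ has a density that is a product of two factors, one for each coordinate; see \eqref{e:key}. Girsanov's theorem turns this density into the insider's system. That system has only one solution, so $(Z,Y)$ has law $P^*$. Girsanov's theorem, applied to the density of the path alone, then gives the dynamics in the pair's own filtration.

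This proves Theorem~5.3 of \cite{AC} (Theorem~\ref{t:main}) with none of the steps listed above, and without using any result of \cite{AC} or \cite{CD}. The existence of the bridges and the solution of both optimization problems come out of the same argument. The density $f$ need not be continuous or strictly positive.

The tools are classical. Schr\"odinger bridges were described as $h$-transforms by Jamison \cite{Jamison}, F\"ollmer \cite{F} and Dai Pra \cite{DP}. The idea of treating an initial enlargement as a change of measure on a product space is found in Jacod \cite{Jacod}, F\"ollmer and Imkeller \cite{FI}, and Ankirchner, Dereich and Imkeller \cite{ADI}. Closest in spirit is Baudoin \cite{Baudoin}, who relates initial enlargement to conditioning a functional to have a given law. Our contribution is the observation that this point of view settles the equivalence directly.

\medskip
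\paragraph*{\bf Organization of the paper}
Section~\ref{s:setup} fixes the setting and Section~\ref{s:bridges} defines the two problems. The equivalence is proved in Section~\ref{s:equiv}. Section~\ref{s:limit}, which is not needed for that proof, treats vanishing costs.

\section{Killed diffusions and setup}\label{s:setup}
Let $E=(\ell,\infty)$ with $\ell\in[-\infty,\infty)$, and let $E_\ell$ be the closure of $E$ in $\mathbb R$. If $\ell=-\infty$, all terms that refer to the point $\ell$ are to be omitted. Fix $z_0\in E$, and let $Q$ be the law of the Markov process
\[
dZ_t=\chf_E(Z_t)\big(b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t\big),\qquad t\in[0,1],\quad Z_0=z_0,
\]
absorbed at $\ell$. We write $\eta$ for the law of its terminal value.

\begin{assumption}\label{a:coef}
On $[0,1]\times E$ the functions $b$ and $\sigma$ are bounded, uniformly Lipschitz in space and uniformly H\"older in time, and $\inf\sigma>0$.
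\end{assumption}

We use the following classical facts. Started from $z\in E$ at time $t<1$, the process has at time $1$ a density $q(t,z,u)$ on $E$. For each $u\in E$, the function $q(\cdot,\cdot,u)$ is $C^{1,2}$ and strictly positive on $[0,1)\times E$, and extends continuously by $0$ to $z=\ell$. Moreover, for some $c,C>0$,
\begin{equation}\label{e:gauss}
|\partial_t^i\partial_z^j q(t,z,u)|\le c\,(1-t)^{-\frac{1+2i+j}{2}}\exp\Big(-C\frac{(z-u)^2}{1-t}\Big),\qquad 2i+j\le2.
\end{equation}
See \cite[Sections IV.11, IV.13 and Theorem IV.16.3]{LSU}, and \cite{Aronson} for positivity; the generator can be put in divergence form because $\sigma^2$ is Lipschitz in space. If $\ell$ is finite, the killing probability $L(t,z)=1-\int_Eq(t,z,u)\,du$ is strictly positive. Indeed, once the drift is removed by an equivalent change of measure, the process is a Brownian motion run with a clock of speed at least $\inf\sigma^2$.

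To treat survival and killing together, set
\[
k(t,z,u):=\frac{q(t,z,u)}{q(0,z_0,u)}\quad(u\in E),\qquad k(t,z,\ell):=\frac{L(t,z)}{L(0,z_0)}.
\]
Then, for every $z\in E_\ell$ and $t<1$,
\begin{equation}\label{e:k}
Q(Z_1\in du\,|\,Z_t=z)=k(t,z,u)\,\eta(du).
\end{equation}

Let $\Omega_E$ be the space of continuous paths $[0,1]\to E_\ell^2$ whose coordinates are absorbed at $\ell$. Denote by $X=(X^1,X^2)$ the coordinate process, by $(\cF_t)$ its filtration, and by $\zeta^i$ the time at which $X^i$ hits $\ell$, with $\zeta^i=\infty$ if it never does. The reference measure is $R=Q\otimes Q$.

The \emph{faces} of $E_\ell^2$ are $E\times E$, $E\times\{\ell\}$, $\{\ell\}\times E$ and $\{(\ell,\ell)\}$. A function on $[0,1)\times E_\ell^2$ is called \emph{regular} if it is continuous and its restriction to each face is $C^{1,2}$ in time and the free coordinates.

All the equations below have the form
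\begin{equation}\label{e:sde}
dX^i_t=\chf_E(X^i_t)\Big\{\big(b(t,X^i_t)+\sigma^2(t,X^i_t)\,a^i(t,X_t,U)\big)dt+\sigma(t,X^i_t)\,d\beta^i_t\Big\},
\end{equation}
for $i=1,2$, where $X_0=(z_0,z_0)$ and $U$ is a random variable known at time $0$. Solutions are continuous, $E_\ell^2$-valued and absorbed at $\ell$.

The equation involves $\beta^i$ only up to time $\zeta^i$. Accordingly, we say that $X$ solves \eqref{e:sde} \emph{in a given filtration} if it is adapted and the equation holds with continuous martingales $\beta^i$ of that filtration such that $\langle\beta^i,\beta^j\rangle_t=\delta_{ij}(t\wedge\zeta^i)$. Without killing, $\beta$ is then a two-dimensional Brownian motion in that filtration, by L\'evy's theorem. With killing, it becomes one on a product extension, after adding $W^i_t-W^i_{t\wedge\zeta^i}$ to $\beta^i_t$ for an independent Brownian motion $W$.

\begin{remark}
The Brownian motions in \cite[Theorem~5.3]{AC} have to be understood in this way too. Once both coordinates are killed, every martingale in the filtration of the pair stays constant.
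\end{remark}

\section{The two Schr\"odinger problems}\label{s:bridges}
Fix a probability measure $\mu_1=f\cdot(\eta\otimes\eta)$ on $E_\ell^2$. Its first marginal is $\nu:=f_1\eta$, where $f_1(u)=\int f(u,v)\,\eta(dv)$.

\begin{assumption}\label{a:f}
The density $f\ge0$ is Borel, and $\sup_x f(x)e^{-\delta|x|^2}<\infty$ for every $\delta>0$.
\end{assumption}

This is implied by Assumption~4.1 of \cite{AC}, which asks that $f$ be continuous and $\log f$ be of subquadratic growth. By \eqref{e:gauss}, $f\in L^2(\eta\otimes\eta)$, so the relative entropy $H(\mu_1|\eta\otimes\eta)$ is finite. Define
\begin{align*}
h(t,z,y)&:=\iint f(u,v)\,k(t,z,u)\,k(t,y,v)\,\eta(du)\,\eta(dv),\\
\rho(t,y,u)&:=\frac1{f_1(u)}\int f(u,v)\,k(t,y,v)\,\eta(dv),
\end{align*}
with $\rho(\cdot,\cdot,u):=1$ if $f_1(u)=0$. By \eqref{e:k}, these are the functions $h$ and $\rho$ of \cite{AC}.

\begin{lemma}\label{l:reg}
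Let Assumptions \ref{a:coef} and \ref{a:f} hold. For each $u$, the functions $k(\cdot,\cdot,u)$ and $\rho(\cdot,\cdot,u)$ are continuous on $[0,1)\times E_\ell$, and are $C^{1,2}$ and strictly positive on $[0,1)\times E$. The function $h$ is regular, and on each face it is either strictly positive or identically zero.
\end{lemma}

\begin{proof}
Split each $\eta$-integral into the part over $E$ and the atom at $\ell$. The bound \eqref{e:gauss} dominates the growth of $f$, locally uniformly in $(t,z,y)$. Dominated convergence therefore gives continuity and smoothness, first of $L$ and then of $\rho$ and $h$. The positivity statements hold because $k(t,z,u)>0$ exactly when $z\in E$ or $u=\ell$.
\end{proof}

We set $\nabla h/h:=0$ on a face where $h$ vanishes.

\subsection{The unconstrained problem}
This is the problem
\begin{equation}\label{e:unc}
\inf\big\{H(P|R):\ P\in\mathcal P(\Omega_E),\ X_0=(z_0,z_0)\text{ and }X_1\sim\mu_1\text{ under }P\big\}.
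\end{equation}
Its solution is well known \cite{F}. The measure
\[
P^*:=f(X_1)\,R
\]
is admissible. Any admissible $P$ is carried by $\{f(X_1)>0\}$, so $P\ll R$ if and only if $P\ll P^*$, and then $dP/dR=f(X_1)\,dP/dP^*$. Hence
\begin{equation}\label{e:ent}
H(P|R)=H(P|P^*)+H(\mu_1|\eta\otimes\eta),
\end{equation}
and $P^*$ is the unique minimiser.

\subsection{The constrained problem}
The insider's system for a signal $Z$ with terminal value $U$ and a demand $Y$ is
\begin{equation}\label{e:ins}
\begin{split}
dZ_t&=\chf_E(Z_t)\Big\{\Big(b(t,Z_t)+\sigma^2(t,Z_t)\frac{k_z}{k}(t,Z_t,U)\Big)dt+\sigma(t,Z_t)\,d\beta^1_t\Big\},\\
dY_t&=\chf_E(Y_t)\Big\{\Big(b(t,Y_t)+\sigma^2(t,Y_t)\frac{\rho_y}{\rho}(t,Y_t,U)\Big)dt+\sigma(t,Y_t)\,d\beta^2_t\Big\},
\end{split}
\end{equation}
for $t<1$, with $Z_0=Y_0=z_0$. Since $k_z/k$ equals $q_z/q$ on $\{U\in E\}$ and $L_z/L$ on $\{U=\ell\}$, this is the system of \cite[Lemma~5.2]{AC}.

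The constrained problem is posed when $\nu=\eta$. It restricts \eqref{e:unc} to those $P$ under which, in the filtration generated by $X$ and $U:=X^1_1$, the process $X$ solves \eqref{e:ins} with $\sigma^2\rho_y/\rho$ replaced by some adapted control $\alpha$ satisfying
\begin{equation}\label{e:energy}
\bbE^P\int_0^{1\wedge\zeta^2}\frac{\alpha_t^2}{\sigma^2(t,X^2_t)}\,dt<\infty.
\end{equation}

\section{Equivalence of the two problems}\label{s:equiv}

\subsection{From a density to an equation}
The next lemma is Doob's $h$-transform with a parameter; compare \cite{Baudoin,CD}. On $E_\ell\times\Omega_E$, with coordinates $(U,X)$, put $\bar\cF_t=\sigma(U)\vee\cF_t$. Let $\gamma$ be a probability on $E_\ell$, and $\bar R=\gamma\otimes R$.

\begin{lemma}\label{l:doob}
Let Assumption \ref{a:coef} hold. Let $g\ge0$ and $a=(a^1,a^2)$ be Borel functions of $(t,x,u)$ such that, for each $u$, $g$ is regular, $a$ and its first spatial derivatives are continuous in $(t,x)$ on each face, and $\partial_{x^i}g=g\,a^i$ whenever $x^i\in E$. Let $P$ be a probability on $E_\ell\times\Omega_E$ with
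\[
P=g(t,X_t,U)\,\bar R\quad\text{on }\bar\cF_t,\qquad t<1.
\]
\begin{enumerate}
\item[(a)] Under $P$, the process $X$ solves \eqref{e:sde} on $[0,1)$ in the filtration $(\bar\cF_t)$. If $P\ll\bar R$, it does so on $[0,1]$.
\item[(b)] On any filtered space with a two-dimensional Brownian motion $\beta$ and a variable $U\sim\gamma$ known at time $0$, equation \eqref{e:sde} has a unique solution $X$ on $[0,1)$. It is strong, it extends continuously to $t=1$, and $(U,X)$ has law $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\bar R$, the density process $M_t=g(t,X_t,U)$ is a continuous martingale. So are the processes $N^i_t=X^i_t-z_0-\int_0^{t\wedge\zeta^i}b(s,X^i_s)\,ds$, and
\[
d\langle N^i,N^j\rangle_t=\delta_{ij}\,\chf_E(X^i_t)\,\sigma^2(t,X^i_t)\,dt .
\]
The times $\zeta^1,\zeta^2$ cut $[0,1)$ into at most three intervals, on each of which $X$ stays in one face. It\^o's formula applies inside each interval, after stopping on exit from compact subsets of the face. Brackets are continuous and so put no mass on the endpoints. Therefore
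\[
d\langle M,N^i\rangle_t=\chf_E(X^i_t)\,\sigma^2(t,X^i_t)\,a^i(t,X_t,U)\,M_t\,dt .
\]
Girsanov's theorem for a locally absolutely continuous change of measure with continuous density \cite[Section VIII.1]{RY} states that $M>0$ $P$-a.s., and that the processes $\tilde N^i=N^i-\int M^{-1}d\langle M,N^i\rangle$ are continuous local $P$-martingales with the same brackets as the $N^i$. This is \eqref{e:sde}, with $\beta^i=\int_0^{\cdot\wedge\zeta^i}\sigma^{-1}(s,X^i_s)\,d\tilde N^i_s$. If $P\ll\bar R$, then $M_t\to dP/d\bar R$ as $t\uparrow1$, and the same argument runs on $[0,1]$.

(b) On each face the coefficients are locally Lipschitz in $x$, with constants that depend only on $U$. Hence two solutions with the same $(U,\beta)$ agree until they leave any given compact subset of $E^2$. By continuity they agree up to and including the first killing time. From then on the killed coordinate stays at $\ell$, and the argument can be repeated in the new face. Thus pathwise uniqueness holds.

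Part (a) provides a weak solution. By the Yamada--Watanabe theorem (see \cite{Kurtz} for a version that allows constraints such as absorption), weak existence and pathwise uniqueness imply strong existence and uniqueness in law. Apply it on each $[0,T]$, $T<1$, treating $U$ as a third, constant coordinate. Then $(U,(X_t)_{t<1})$ has the same law as under $P$, and in particular $X$ has a limit at $t=1$.
\end{proof}

\subsection{The equivalence theorem}
Part (2) below is Theorem~5.3 of \cite{AC}.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:coef} and \ref{a:f} hold. Consider a filtered probability space, satisfying the usual conditions, with a two-dimensional Brownian motion $\beta$ and a variable $U\sim\nu$ known at time $0$.
\begin{enumerate}
\item The system \eqref{e:ins} has a unique solution $(Z,Y)$. It is strong, it extends continuously to $t=1$ with $Z_1=U$, and its law is $P^*$.
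\item In the usual augmentation $\bbH$ of the filtration generated by $(Z,Y)$, and for $t\in[0,1]$,
\begin{equation}\label{e:own}
\begin{split}
dZ_t&=\chf_E(Z_t)\Big\{\Big(b(t,Z_t)+\sigma^2(t,Z_t)\frac{h_z}{h}(t,Z_t,Y_t)\Big)dt+\sigma(t,Z_t)\,dB^1_t\Big\},\\
dY_t&=\chf_E(Y_t)\Big\{\Big(b(t,Y_t)+\sigma^2(t,Y_t)\frac{h_y}{h}(t,Z_t,Y_t)\Big)dt+\sigma(t,Y_t)\,dB^2_t\Big\},
\end{split}
\end{equation}
where $(B^1,B^2)$ is a two-dimensional $\bbH$-Brownian motion, each coordinate being stopped at the corresponding killing time. Every weak solution of \eqref{e:own} started at $(z_0,z_0)$ has law $P^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t<1$, $A\in\cF_t$, and let $\varphi$ be bounded and Borel. The Markov property of $R$, together with \eqref{e:k}, gives
\begin{equation}\label{e:key}
\begin{split}
\bbE^{P^*}[\varphi(X^1_1)\chf_A]
&=\bbE^R\Big[\chf_A\iint\varphi(u)f(u,v)\,k(t,X^1_t,u)\,k(t,X^2_t,v)\,\eta(dv)\,\eta(du)\Big]\\
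&=\int\varphi(u)\,\bbE^R\big[\chf_A\,k(t,X^1_t,u)\,\rho(t,X^2_t,u)\big]\,\nu(du).
\end{split}
\end{equation}

(1) By \eqref{e:key} and Lemma~\ref{l:reg}, the law of $(X^1_1,X)$ under $P^*$ satisfies the hypotheses of Lemma~\ref{l:doob} with
\[
\gamma=\nu,\qquad g=k(t,z,u)\,\rho(t,y,u),\qquad a=\Big(\frac{k_z}{k}(t,z,u),\ \frac{\rho_y}{\rho}(t,y,u)\Big),
\]
where we put $a^i=0$ when the $i$th coordinate equals $\ell$. For this $a$, equation \eqref{e:sde} is \eqref{e:ins}. By part (b) of Lemma~\ref{l:doob}, it has a unique solution, which is strong, and $(U,Z,Y)$ has the law of $(X^1_1,X^1,X^2)$ under $P^*$. In particular $Z_1=U$.

(2) Taking $\varphi=1$ in the first line of \eqref{e:key} shows that $P^*=h(t,X_t)R$ on $\cF_t$. So Lemma~\ref{l:doob} also applies with $\gamma$ a point mass, $g=h$ and $a=\nabla h/h$. Since $P^*\ll R$, part (a) shows that a process with law $P^*$ solves \eqref{e:own} on $[0,1]$ in its own filtration. By (1), the pair $(Z,Y)$ is such a process. The last assertion is part (b).
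\end{proof}

\begin{corollary}\label{c:equiv}
Let Assumptions \ref{a:coef} and \ref{a:f} hold, and let $\nu=\eta$. The constrained and unconstrained problems have the same value $H(\mu_1|\eta\otimes\eta)$ and the same unique minimiser $P^*$. The optimal control is $\hat\alpha_t=\sigma^2(t,X^2_t)\frac{\rho_y}{\rho}(t,X^2_t,X^1_1)$.
\end{corollary}

\begin{proof}
By \eqref{e:ent} it is enough to show that $P^*$ satisfies the constraint. By \eqref{e:key} and Lemma~\ref{l:doob}(a), under $P^*$ the process $X$ solves \eqref{e:ins} with $U=X^1_1$ in the required filtration. It remains to check \eqref{e:energy} for $\hat\alpha$, which is a standard entropy estimate \cite{F}.

Under $R$, in the filtration generated by $X^1_1$ and $X^2$, the process $D_t=\rho(t,X^2_t,X^1_1)$ is a continuous martingale with $D_0=1$, closed by $D_1=f(X_1)$. We have $d\langle D\rangle_t=D_t^2\theta_t^2\,dt$, where $\theta_t=\chf_E(X^2_t)\,\hat\alpha_t/\sigma(t,X^2_t)$. Let $\tau_n$ be the exit time of $D$ from $(1/n,n)$, capped at $1$. By It\^o's formula and Jensen's inequality,
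\[
\frac12\bbE^{P^*}\!\!\int_0^{\tau_n}\theta_t^2\,dt=\frac12\bbE^R\!\int_0^{\tau_n}D_t\theta_t^2\,dt=\bbE^R[D_{\tau_n}\log D_{\tau_n}]\le\bbE^R[D_1\log D_1]<\infty .
\]
Since $\tau_n\uparrow1$ $P^*$-a.s., \eqref{e:energy} follows.
\end{proof}

\begin{remark}
Assumption~\ref{a:f} was used only to obtain Lemma~\ref{l:reg} and finite entropy, and both can hold without it. In the Gaussian Kyle model with costs \cite[Example~6.5]{AC}, $\mu_1$ is a bivariate normal law with standard marginals and correlation $\lambda\in(0,1)$. There $\log f(z,z)$ equals $\lambda z^2/(1+\lambda)$ plus a constant, so its growth is not subquadratic. However, $h$ and $\rho$ are exponentials of quadratic polynomials with coefficients smooth in $t\in[0,1)$, and the proofs above apply unchanged.
\end{remark}

\section{Bridges with vanishing costs}\label{s:limit}
We finish with a short derivation of the limit found in \cite[Theorem~6.2 and Remark~6.3]{AC}. Let $Q^u$ be a regular conditional law of $Q$ given the terminal value $u$, and set
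\[
P^0:=\int Q^u\otimes Q^u\,\eta(du),\qquad h^0(t,z,y):=\int k(t,z,u)\,k(t,y,u)\,\eta(du).
\]

\begin{theorem}
Let Assumption \ref{a:coef} hold. Suppose that the probabilities $\mu_1^\eps=f^\eps\cdot(\eta\otimes\eta)$ converge weakly to $\eta(du)\delta_u(dv)$ as $\eps\to0$, and that the densities of both their marginals tend to $1$ in $L^1(\eta)$. Then:
\begin{enumerate}
\item The bridges $P^\eps=f^\eps(X_1)R$ converge weakly to $P^0$.
\item $P^0$ is the law of the solution of \eqref{e:ins} with $U\sim\eta$ and $\rho$ replaced by $k$.
\item $P^0=h^0(t,X_t)R$ on $\cF_t$ for $t<1$, and under $P^0$ the process $X$ solves \eqref{e:own} in its own filtration with $h^0$ in place of $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $F,G$ be continuous functions of a one-dimensional path, bounded by $1$. Put $\phi(u)=\bbE^{Q^u}[F]$ and $\psi(v)=\bbE^{Q^v}[G]$. Then
\[
\bbE^{P^\eps}[F(X^1)G(X^2)]=\int\phi(u)\psi(v)\,\mu_1^\eps(du,dv).
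\]
Replace $\phi,\psi$ by continuous functions, bounded by $1$, that are $\delta$-close to them in $L^1(\eta)$. By the assumption on the marginals, this changes the integral by at most $2\delta+o(1)$, and it changes $\int\phi\psi\,d\eta$ by at most $2\delta$. Weak convergence of $\mu_1^\eps$ now shows that the integral tends to $\int\phi\psi\,d\eta=\bbE^{P^0}[F(X^1)G(X^2)]$. Products of bounded continuous functions determine weak convergence on a product of Polish spaces \cite[Proposition 3.4.6]{EK}.

(2) By \eqref{e:k} and the Markov property, for $\eta$-a.e.\ $u$ the density of $Q^u$ with respect to $Q$ up to time $t$ is $k(t,Z_t,u)$. So Lemma~\ref{l:doob} applies to the law of $(X^1_1,X)$ under $P^0$, with $\gamma=\eta$ and $g=k(t,z,u)k(t,y,u)$.

(3) Integrating $g$ in $u$ gives the density $h^0$. Put $\xi_t=\chf_E(X^1_t)\frac{k_z}{k}(t,X^1_t,X^1_1)$. Since $\bbE^R[k(t,X^2_t,u)]=1$ for $\eta$-a.e.\ $u$, the bound \eqref{e:gauss} gives
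\[
\bbE^{P^0}|\xi_t|\le\sup_{z\in E}\int|k_z(t,z,u)|\,\eta(du)\le c'(1-t)^{-1/2}.
\]
The drift of $X^1$ in (2) is thus integrable on $[0,1]$, and its martingale part has a bounded bracket. Hence the equation remains valid in $(\cF_t)$ once $\xi_t$ is replaced by its conditional expectation. By Bayes' formula,
\[
\bbE^{P^0}[\xi_t|\cF_t]=\frac{\chf_E(X^1_t)}{h^0(t,X_t)}\int k_z(t,X^1_t,u)\,k(t,X^2_t,u)\,\eta(du).
\]
For compact $K\subset E$, the function $\kappa(u)=\sup_{z\in K}(k+|k_z|)(t,z,u)$ is $\eta$-integrable by \eqref{e:gauss}. Taking $R$-expectations shows that $\int\kappa(u)k(t,X^2_t,u)\,\eta(du)<\infty$ a.s. By dominated convergence, $h^0(t,\cdot,X^2_t)$ is a.s.\ $C^1$ on $E$, and the last displayed integral is $h^0_z(t,X_t)$. The second coordinate is treated in the same way.
\end{proof}

As in the proof in \cite{AC}, the limit is identified by its density $h^0$. We make no uniqueness claim for the equation in (3).

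\end{document}
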